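# Maximal hyperplane sections of complex $\ell_p^n$ balls for $n\ge 24$ or $p\ge 100$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2<p<\infty$. We show that if $n\ge24$ or $p\ge100$, every maximal complex hyperplane section of the unit ball of $\ell_p^n(\mathbb C)$ is, up to symmetry, orthogonal to $(1,1,0,\dots,0)$ or to $(1,\dots,1)$. For $p\ge100$ the switch between the two occurs within four dimensions of $p/(6\log 2)$. We also obtain the sharp dimension-free upper bound for every $p>2$.

## 1. Introduction

Let $B_p^n$ be the unit ball of $\ell_p^n(\mathbb C)$. For a Euclidean unit vector $a\in\mathbb C^n$ put
$$A_{n,p}(a)=\frac{\mathrm{vol}_{2n-2}(B_p^n\cap a^\perp)}{\mathrm{vol}_{2n-2}(B_p^{n-1})},\qquad a^{(k)}=\frac{e_1+\dots+e_k}{\sqrt k}.$$
We identify vectors that differ by a permutation of the coordinates and by unimodular factors in the coordinates.

**Previous results.** Meyer and Pajor [MP] and Koldobsky and Zymonopoulou [KZ] found the minimum of $A_{n,p}$, and its maximum for $p\le2$. Oleszkiewicz and Pełczyński [OP] proved that $a^{(2)}$ is a maximizer for $p=\infty$. For $2<p<\infty$, the best results I know are those of Jakimiuk and König [JK]:

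1. One has
$$\lim_{n\to\infty}A_{n,p}(a^{(n)})=G_p:=\frac{2\,\Gamma(1+2/p)^2}{\Gamma(1+4/p)}>2^{1-2/p}=A_{n,p}(a^{(2)}).$$
Moreover, $A_{n,p}(a^{(n)})>A_{n,p}(a^{(2)})$ if $p\ge9$ and $n\ge 5p/2$, or if $n\ge p\ge140$.
2. The vector $a^{(2)}$ is a maximizer if $p>10^{56}$ and $n<p/1520$.

The first result compares two directions. It does not identify a maximizer or give an upper bound.

In the real case, following Ball [B] and Eskenazis, Nayar and Tkocz [ENT], Brazitikos and Eskenazis [BE] recently proved that $a^{(2)}$ is a maximizer for $p\ge 26.265\ldots$. For smaller $p>2$ they proved that the diagonal is extremal asymptotically as $n\to\infty$.

**New results.** We determine the exact maximizers in fixed dimension, on both sides of the transition.

**Theorem 1.** Let $2<p<\infty$ and $n\ge2$.

- **(a)** If $n\ge24$ or $p\ge100$, every maximizer of $A_{n,p}$ is $a^{(2)}$ or $a^{(n)}$.
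- **(b)** If $p\ge100$ and $n\le \frac{p}{6\log2}$, the only maximizer is $a^{(2)}$.
- **(c)** If $n\ge\max\{24,\frac{p}{6\log 2}+4\}$, the only maximizer is $a^{(n)}$.
- **(d)** The sequence $A_{n,p}(a^{(n)})$, $n\ge23$, is strictly increasing. For all $n$ and all unit vectors $a$ we have $A_{n,p}(a)<G_p$, and this constant is optimal.
- **(e)** There is an absolute constant $\varepsilon_0>0$ such that for $p<2+\varepsilon_0$ the only maximizer is $a^{(n)}$, in every dimension.

The exact maximizer remains undetermined only in the bounded region $3\le n\le23$, $2+\varepsilon_0\le p<100$.

The main new tool is Lemma 3, a positive integral representation of a Wronskian. Near the diagonal it shows, uniformly in $p$, that averaging the largest and smallest squared coordinates increases the section. Away from the diagonal we use Hölder's inequality as in [B, OP] and the Brascamp–Lieb argument of Barthe [Ba]. These two tools were combined with a pointwise Fourier envelope in the real case in [BE]. Decimal constants below come from elementary functions or from the tables in [AS].

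## 2. Preliminaries

### The section function

Put $q=p/2$, $\theta=2/p$, $\varepsilon=1-\theta$, $G=G_p$, $m=e^{-2}$, and
$$\rho=\frac{2^{1-\theta}}G,\qquad b=1-\frac23\,\frac{\Gamma(1+\theta)\Gamma(1+3\theta)}{\Gamma(1+2\theta)^2},\qquad \mu=\frac{\Gamma(1+2\theta)}{2\Gamma(1+\theta)}.$$
Let
$$j_\nu(t)=\nu!\,t^{-\nu/2}J_\nu(2\sqrt t)=\sum_{k\ge0}\frac{\nu!\,(-t)^k}{k!\,(k+\nu)!}.$$
The function $f(w)=G^{-1}e^{-(\mu w)^q}$ is a probability density on $(0,\infty)$. Let $T$ have density $-wf'(w)$. Then
$$\mathbb ET^k=\mu^{-k}\frac{\Gamma(1+(k+1)\theta)}{\Gamma(1+\theta)},\qquad \mathbb ET=2,\qquad \mathbb ET^{-1}=\frac1G.$$
Define
$$\phi(t)=\int_0^\infty j_0(tw)f(w)\,dw=\mathbb E j_1(tT)=\sum_{k\ge0}\alpha_k\frac{(-t)^k}{k!},\qquad \alpha_k=\frac{\mathbb ET^k}{(k+1)!}.$$
Thus $\alpha_0=\alpha_1=1$ and $\alpha_2=1-b$.

Write $x_i=|a_i|^2$, ordered so that $x_1\ge\dots\ge x_n$. Put $\sigma(x)=\sum x_i^2$ and $F(x)=A_{n,p}(a)/G$. After a change of variables, Propositions 2.1 and 2.2 of [JK] read
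$$F(x)=\mathbb E\Big|\sum_i\sqrt{x_iT_i}\,\xi_i\Big|^{-2}=\int_0^\infty\prod_i\phi(x_it)\,dt. \tag{1}$$
Here the $T_i$ are copies of $T$, the $\xi_i$ are uniform on $S^3$, and all are independent. We use the integral only when $x_2>0$. Formula (1) extends $F$ homogeneously with degree $-1$. Set $D_n=F(\frac1n,\dots,\frac1n)$.

Since $|z|^{-2}$ is superharmonic on $\mathbb R^4$, deleting a coordinate does not decrease $F$. Also $A_{2,p}(a)=\|a\|_p^{-2}$. Hence
$$F(x)\le\frac1{G(x_1^q+x_2^q)^{1/q}}\le\frac1{Gx_1},\qquad F(\tfrac12,\tfrac12)=2\int_0^\infty\phi^2=\rho. \tag{2}$$

We also need the complex form of Barthe's bound:
$$\log A_{n,p}(a)\le\varepsilon S(x),\qquad S(x)=-\sum_i(1-x_i)\log(1-x_i). \tag{3}$$
To prove it, choose $\beta$ with $\int_{\mathbb C}e^{-\beta|z|^p}dz=1$. Then $A_{n,p}(a)=\int_{a^\perp}\prod_i e^{-\beta|z_i|^p}dz$. We may assume that all $c_i=1-x_i$ are positive. The maps $L_iz=z_i/\sqrt{c_i}$ on $a^\perp$ satisfy $L_iL_i^*=I$ and $\sum c_iL_i^*L_i=I$. The geometric Brascamp–Lieb inequality [BCCT] therefore gives $\int\prod (g_i\circ L_i)^{c_i}\le\prod(\int g_i)^{c_i}$ for $g_i\ge0$. Take $g_i(z)=\exp(-\beta c_i^{q-1}|z|^p)$, whose integral is $c_i^{-\varepsilon}$.

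### The constants

**Lemma 2.** As functions of $\theta\in(0,1)$, the constants have the following properties.

- **(i)** $0<b\le\min\{\frac13,\frac{\varepsilon}{1+\theta}\}$ and $\alpha_3\ge\alpha_2^3$.
- **(ii)** $\log G$ is concave, $1\le G\le2$, and $2^{-\theta}\le\rho<1$. Moreover,
$$\tfrac{\pi^2}6\theta^2-2\zeta(3)\theta^3\le\log\tfrac2G\le\tfrac{\pi^2}6\theta^2,\qquad 1-b\le\tfrac23e^{\pi^2\theta^2/6}.$$
If $\varepsilon\le\frac1{15}$, then $\log G\ge\varepsilon-0.175\,\varepsilon^2$.
- **(iii)** If $\theta\le\frac1{16}$, then $2/G\le1.0065$, $b\ge0.329$ and $\rho\ge0.9576$.
- **(iv)** We have $1-\rho\ge0.036$ on $[\frac1{16},\frac12]$, $\ 1-\rho\ge0.199\,\varepsilon$ on $[\frac12,1)$, and $1-\rho\ge m^2$ on $[\frac1{16},\frac{14}{15}]$.

*Proof.* (i) If $Z\sim\mathrm{Beta}(2\theta,1-\theta)$, then $\alpha_{k+1}/\alpha_k=\mathbb EZ^{k\theta}$. (The real analogue of this representation is used in [BE].) Hence $1>\alpha_2\ge\mathbb EZ=2\theta/(1+\theta)$ and $\alpha_3/\alpha_2\ge\alpha_2^2$. Also $\alpha_2\ge(\mathbb ET)^2/6=2/3$.

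(ii) The function $\log G$ has value $\log2$ and slope $0$ at $\theta=0$. It has value $0$ and slope $-1$ at $\theta=1$. The duplication formula and the integral for the trigamma function give
$$\omega(\theta):=-(\log G)''=\int_0^\infty\frac{te^{-\theta t}}{e^{t/2}+1}\,dt.$$
This function is positive, decreasing and convex, with
$$\omega(0)=\tfrac{\pi^2}3,\quad \omega'(0)=-12\zeta(3),\quad \omega(\tfrac12)=4-\tfrac{\pi^2}3,\quad \omega(1)=\tfrac{\pi^2}3-3.$$
In particular, $\omega\le0.35$ on $[\frac{14}{15},1]$. Taylor's formula gives the claims about $G$. The function $\log\rho$ is strictly convex and vanishes at $0$ and $1$, so $\rho<1$. The bound on $1-b$ follows from $(\log\Gamma)''\le\pi^2/6$ on $[1,\infty)$.

Part (iii) follows from (ii). For (iv), use the convexity of $\rho$ together with $\rho(\frac1{16})<0.964$, $\rho(\frac12)=2\sqrt2/\pi$, $\rho(\frac{14}{15})<0.981$ and $\rho(1)=1$. The two inequalities here follow from (ii). ∎

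### Bessel functions

We use the following classical facts [W, AS]. We have $|j_\nu|\le1$ on $[0,\infty)$ and $j_\nu'=-j_{\nu+1}/(\nu+1)$. Also
$$j_\nu(t)=\prod_k(1-t/z_{\nu,k}),\qquad z_{\nu,k}>0,\qquad \sum_k z_{\nu,k}^{-1}=\frac1{\nu+1}. \tag{4}$$
The first zeros $z_\nu=z_{\nu,1}$ increase with $\nu$, and $z_1>3.67$, $z_3>10.17$. If $X$ is a coordinate of a uniform point on $S^{2\nu+1}$, then
$$j_\nu(u)j_\nu(v)=\mathbb Ej_\nu(u+v+2\sqrt{uv}\,X). \tag{5}$$

The function $j_\nu$ is convex and decreasing on $[0,z_{\nu+1}]$. Its minimum on $[0,\infty)$ is at $z_{\nu+1}$, because $(j_\nu^2+tj_\nu'^2)'=-(2\nu+1)j_\nu'^2$. The tabulated minima give
$$j_1>-0.133>-m,\qquad j_3>-0.03.$$
Jensen's inequality for the convex nonincreasing minorant $j_\nu(\min\{t,z_{\nu+1}\})$ gives
$$V\ge0,\quad \mathbb EV\le v\le z_\nu\quad\Longrightarrow\quad\mathbb Ej_\nu(V)\ge j_\nu(v). \tag{6}$$

Finally, $|J_1(r)|\le r^{-1/2}$. For $r\le\frac32$ use $|J_1(r)|\le r/2$, and otherwise use $|J_1(r)|\le\sqrt{2/\pi}\,(r^2-1)^{-1/4}$. Since $\mathbb ET^{-1}\le1$, it follows that
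$$|\phi(t)|\le2^{-1/2}t^{-3/4}. \tag{7}$$

## 3. A Wronskian identity

**Lemma 3.** For $x>y\ge0$ there is a random variable $V\ge0$ such that, for all $t\ge0$,
$$\phi(xt)\phi'(yt)-\phi'(xt)\phi(yt)=b(x-y)\,t\,\chi_{x,y}(t),\qquad \chi_{x,y}(t)=\mathbb Ej_3(tV),$$
and $\mathbb EV\le4(1-\frac43b)(x+y)$.

*Proof.* Integration by parts and differentiation in $\phi(u)=-\int j_1(uw)wf'(w)\,dw$ give
$$\phi(u)=\tfrac12\int_0^\infty j_2(uw)w^2f''(w)\,dw,\qquad \phi'(u)=\tfrac12\int_0^\infty j_2(uw)w^2f'(w)\,dw.$$
The left side of the claimed identity therefore equals
$$\iint_{r>s>0}K(r,s)\big[j_2(txs)j_2(tyr)-j_2(txr)j_2(tys)\big]\,dr\,ds,$$
where
$$K(r,s)=\tfrac14r^2s^2\big[f'(r)f''(s)-f''(r)f'(s)\big].$$
The function $f''/f'=(q-1)/w-q\mu^qw^{q-1}$ is strictly decreasing. Hence $K>0$ for $r>s$.

Apply (5) with $\nu=2$. Put $B=xs+yr+2\sqrt{xyrs}\,X\ge0$ and $\Delta=(x-y)(r-s)>0$. The difference of Bessel products is
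$$\mathbb E\big[j_2(tB)-j_2(t(B+\Delta))\big]=\frac{t\Delta}3\,\mathbb E\int_0^1j_3(t(B+\eta\Delta))\,d\eta.$$
So the left side is $(x-y)t\int j_3(tv)\,d\pi(v)$, where $\pi$ is a positive measure on $[0,\infty)$ with finite moments. Its Taylor expansion is
$$b(x-y)t-\tfrac12(\alpha_2-\alpha_3)(x^2-y^2)t^2+O(t^3).$$
Thus $\pi$ has mass $b$. If $V$ has law $\pi/b$, Lemma 2(i) gives
$$\frac{\mathbb EV}{4(x+y)}=\frac{\alpha_2-\alpha_3}{2b}\le\frac{\alpha_2-\alpha_2^3}{2b}=(1-b)\Big(1-\frac b2\Big)\le1-\frac43b.\qquad∎$$

With $\chi=\chi_{1,0}$, the lemma gives the differential equation
$$\phi'(t)+\phi(t)=-bt\chi(t). \tag{8}$$

**Lemma 4.** Let $\tau(v)=v-b\int_0^vue^{-u/2}du$. Then $|\phi(\tau(v))|\le e^{-v}$ for $0\le v\le2$, and $|\phi(t)|\le m$ for $t\ge\tau(2)$. Moreover, for all $t\ge0$,
$$|\phi(t)|\le e^{-\min\{t,2\}},\qquad|\phi(t)|\le(1+\tfrac43t)^{-3/4}. \tag{9}$$

*Proof.* Since $\phi\ge\min j_1>-m$, the first two assertions require only upper bounds on $\phi$.

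Write $\tau=v-bP$. We have $bP'\le\min\{\frac14,bv\}$ and $bP/v\le\min\{\frac14,\frac{bv}2\}$. Since $1-z\ge e^{-4z/3}$ on $[0,\frac14]$, we get $\tau\tau'\ge ve^{-2bv}$.

The first six terms of the series give $j_3(8)>0.051>e^{-3}$. By (4), $j_3$ is log-concave on $[0,8]$, so $j_3(u)\ge e^{-3u/8}$ there. Lemma 3, (6) and $\tau\le v$ now give $\chi(\tau(v))\ge e^{-3v/2+2bv}$ for $v\le2$. Consequently $\tau\tau'e^v\chi(\tau)\ge P'$.

By (8), the function $w(v)=e^v\phi(\tau(v))$ satisfies
$$w'=b\big[P'w-\tau\tau'e^v\chi(\tau)\big]\le bP'(w-1),\qquad w(0)=1.$$
Hence $w\le1$ on $[0,2]$.

For $\tau(2)\le t\le13$, equation (8) gives $\phi'+\phi\le0.03\,bt<m$. Thus $e^t(\phi-m)$ decreases and remains nonpositive. For $t\ge13$, use (7).

The first bound in (9) follows from $\tau(v)\le v$. The second follows from the first when $t\le4$, and from (7) when $t\ge4$. ∎

## 4. Near the diagonal

**Proposition 5.** Let $n\ge24$. On the set $\{x\in[0,1]^n:\sum x_i=1,\ \sigma(x)\le\frac1{14}\}$, the only maximizer of $F$ is $(\frac1n,\dots,\frac1n)$.

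*Proof.* Suppose $x$ belongs to this compact set and $x_1>x_n$. Moving a small amount of mass from $x_1$ to $x_n$ decreases $\sigma$. We show that it increases $F$.

Put $\psi(t)=\prod_{1<i<n}\phi(x_it)$. We have
$$x_n\le\tfrac1{24},\qquad x_1+x_n<0.309,\qquad x_2\le28^{-1/2}<0.19.$$
The function $\ell(u)=u^{-1}\log(1+u)$ is convex and decreasing. With $y=1-x_1-x_n>0.691$, estimate (9) and Jensen's inequality give
$$-\log|\psi(t)|\ge t\sum_{1<i<n}x_i\,\ell(\tfrac43x_it)\ge ty\,\ell\Big(\frac{4t}{3\cdot14y}\Big)\ge5\log(1+0.138t). \tag{10}$$
Since $\phi$ and $\phi'$ are bounded, we may differentiate (1) along the transfer of mass. By Lemma 3, the derivative is
$$b(x_1-x_n)\int_0^\infty t^2\chi_{x_1,x_n}(t)\psi(t)\,dt. \tag{11}$$

*The range $t\le8$.* Here $4(x_1+x_n)t<z_3$, and $2x_it<z_1$ for $i\ge2$. By (6) and (4),
$$\chi_{x_1,x_n}(t)\psi(t)\ge j_3(4(x_1+x_n)t)\prod_{1<i<n}j_1(2x_it)=\prod_k(1-c_kt),$$
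where $0\le c_k\le\frac18$ and $\sum c_k=1$. Bernoulli's inequality gives $1-c_kt\ge(1-t/8)^{8c_k}$. This range therefore contributes at least
$$\int_0^8t^2(1-t/8)^8\,dt=\frac{1024}{990}>1$$
to the integral in (11).

*The range $t\ge8$.* Since $\min\{u,2\}\ge u-u^2/8$,
$$\log|\psi(t)|\le-\sum_{1<i<n}\min\{x_it,2\}\le E(t):=2-\frac{23}{24}t+\frac{t^2}{112}.$$
The middle expression is nonincreasing in $t$, so $\log|\psi(t)|\le E(50)$ for $t\ge50$. Bound the convex function $E$ by its chords on $[8,18]$ and $[18,50]$, and use (10) for $t\ge1000$:

| Interval | Bound for $\lvert\psi(t)\rvert$ | Bound for $\int t^2\lvert\psi\rvert$ |
|---|---|---|
| $[8,18]$ | $e^{-5.09-0.72(t-8)}$ | $0.78$ |
| $[18,50]$ | $e^{-12.35-0.35(t-18)}$ | $0.01$ |
| $[50,1000]$ | $e^{-23.5}$ | $0.03$ |
| $[1000,\infty)$ | $(0.138t)^{-5}$ | $0.02$ |

The first two rows use $\int_c^\infty t^2e^{-k(t-c)}dt=c^2/k+2c/k^2+2/k^3$. The total is less than $1$, and $|\chi_{x_1,x_n}|\le1$. Hence (11) is positive. ∎

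**Lemma 6.** For $n\ge12$, we have $D_n>1-\dfrac b{n-2}$.

*Proof.* Put $H(t)=\int_0^tue^u\,du$. By (8), $\phi(t)\ge e^{-t}(1-bH(t))\ge-bt$. Bernoulli's inequality, the bound $\phi\ge-m$ and (9) give
$$\phi_+^n\ge e^{-nt}(1-nbH),\qquad \phi_-^n\le bt\,m^{n-5}(1+\tfrac43t)^{-3}.$$
Therefore
$$D_n=n\int_0^\infty\phi^n\ge1-\frac{bn}{(n-1)^2}-bn\,m^{n-5}.$$
For $n\ge12$ we have $\frac1{n-2}-\frac n{(n-1)^2}>n^{-3}>nm^{n-5}$. ∎

## 5. Two integral estimates

For $0<x\le\frac12$, put
$$\Psi(x)=\frac1x\int_0^\infty|\phi|^{1/x},\qquad h(x)=x(1-\Psi(x)).$$
Thus $\Psi(\frac12)=\rho$. Also write $k_c(s)=(s+\frac12)^{-2}-c\,m^{s-2}$.

**Lemma 7.** Let $\theta\le\frac{14}{15}$. Then $h(1/s)\ge b\,k_{0.188}(s)$ for $s\ge2$. Moreover:

- **(i)** $h\ge0$ on $(0,\frac12]$.
- **(ii)** $h(x)\ge0.73\,bx^2$ on $(0,\frac14]$.
- **(iii)** $h\ge0.046\,b$ on $[\frac14,\frac25]$, and also on $[\frac25,\frac12]$ if $\theta\ge\frac1{16}$.
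- **(iv)** $h\ge0.0235\,b$ on $[\frac16,\frac5{12}]$.

*Proof.* The function $u^s-m^{s-2}u^2$ is nonpositive on $[0,m]$, and nonnegative and nondecreasing on $[m,1]$. Lemma 4 and (2) give
$$\int_0^\infty|\phi|^s\le\frac\rho2m^{s-2}+\int_0^2(e^{-sv}-m^{s-2}e^{-2v})(1-bve^{-v/2})\,dv.$$
The first factor of the integrand is nonpositive for $v\ge2$. We may therefore extend the integral multiplying $b$ to $[0,\infty)$. This yields
$$h(1/s)\ge b\,k_{c(s)}(s),\qquad c(s)=0.16+\frac1b\Big[m^2\Big(\frac12-\frac1s\Big)-\frac{1-\rho}2\Big].$$

By Lemma 2(iii) and (iv),
$$c(s)\le0.16+0.056\Big(\frac12-\frac1s\Big)\le0.188.$$
In particular, $c(s)\le0.174$ for $s\le4$.

If $\theta\ge\frac1{16}$ and $s\le\frac52$, then $c(s)\le0.114$. Indeed, $\frac{1-\rho}2-\frac{m^2}{10}$ is at least $0.016$ when $\theta\le\frac12$. When $\theta\ge\frac12$, it is at least $0.4(1-\rho)\ge0.079\,b$. In both cases it is at least $0.046\,b$.

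Part (i) follows from
$$(s+\tfrac12)^{-2}m^{2-s}\ge0.16\,e^{1.2(s-2)}\ge0.16+0.014(s-2)\ge c(s).$$
For (ii), the function $s^2k_{0.188}(s)$ increases on $[4,\infty)$ and exceeds $0.73$ at $s=4$.

Finally, $k_c'$ has the sign of $c(s+\frac12)^3m^{s-2}-1$, which decreases for $c>0$ and $s\ge2$. Hence the minimum of $k_c$ on an interval is at an endpoint. Parts (iii) and (iv) follow from
$$k_{0.174}(\tfrac52)>0.047,\qquad k_{0.174}(4)>0.046,$$
$$k_{0.114}(2)=0.046,\qquad k_{0.114}(\tfrac52)>0.069,$$
$$k_{0.188}(\tfrac{12}5)>0.034,\qquad k_{0.188}(6)>0.0235.\qquad∎$$

**Lemma 8.** Let $\theta\le\frac1{16}$, $x\ge\frac25$, $0<c\le1$ and $0<\delta\le0.15\,c$. Then
$$2x\int_0^\infty\phi(xt)^2\max\{e^{-\delta t},1-c\}\,dt\le1.0065-0.388\sqrt{c\delta/x}.$$

*Proof.* By (5), $j_1(u)^2=\frac1\pi\int_0^2j_1(ur^2)r^2\sqrt{4-r^2}\,dr$. Termwise integration gives $\int_0^\infty j_1(ur^2)e^{-\gamma u}du=(1-e^{-r^2/\gamma})/r^2$ for $\gamma>0$. Hence $\int_0^\infty j_1^2=1$ and
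$$\int_0^\infty j_1(u)^2e^{-\gamma u}du=1-\frac1\pi\int_0^2e^{-r^2/\gamma}\sqrt{4-r^2}\,dr\le1-\sqrt{\frac\gamma\pi}\Big(1-\frac\gamma8\Big).$$
The last step uses $\sqrt{(4-r^2)_+}\ge2-r^2/2$ on $[0,\infty)$.

By convexity, $\max\{e^{-\delta t},1-c\}\le1-c+ce^{-\delta t/c}$ and $\phi(xt)^2\le\mathbb Ej_1(xtT)^2$. With $U=2/T$, the left side of the lemma is therefore at most
$$\mathbb EU-\sqrt{\frac{c\delta}{2\pi x}}\Big(\mathbb EU^{3/2}-\frac{\delta}{16cx}\mathbb EU^{5/2}\Big).$$
Here $1\le\mathbb EU=2/G\le1.0065$, so $\mathbb EU^{3/2}\ge1$. Since $2\mu\le1$,
$$\mathbb EU^{5/2}=(2\mu)^{5/2}\frac{\Gamma(1-\frac32\theta)}{\Gamma(1+\theta)}\le\frac{\Gamma(0.9)}{\Gamma(1.1)}<1.13.$$
The expression in parentheses is at least $0.9735$, and $0.9735/\sqrt{2\pi}>0.388$. ∎

## 6. Away from the diagonal

**Proposition 9.** Suppose $\sum x_i=1$, $\sigma(x)\ge\frac1{14}$ and $x\ne(\frac12,\frac12,0,\dots,0)$. Then
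$$F(x)\le1-\frac b{22}\qquad\text{or}\qquad F(x)<\rho.$$

*Proof.* Since $b\le\frac13$, the first alternative follows from either $F\le\frac{65}{66}$ or $\log F\le-0.046\,b$.

We first record the form of Hölder's inequality that we use, omitting zero coordinates. If $x_1\le\frac12$, put $\tilde x=x$ and $C=1$. If $\frac12<x_1<1$, put
$$\tilde x_1=\frac12,\qquad \tilde x_i=\frac{x_i}{2(1-x_1)}\ \ (i\ge2),\qquad C=\frac1{2\sqrt{x_1(1-x_1)}}.$$
Hölder's inequality with exponents $1/\tilde x_i$, followed by the AM–GM inequality, gives
$$F(x)\le C\prod_i\Psi(\tilde x_i)^{\tilde x_i}\le C\Big(1-\sum_ih(\tilde x_i)\Big). \tag{12}$$
Also, $S(x)=1-\sum_i g(x_i)$, where $g(u)=u+(1-u)\log(1-u)$ is increasing and $g(u)\ge u^2/2$.

**Case 1: $\theta\ge\frac{14}{15}$.** By (3) and Lemma 2,
$$\log F\le-\frac\varepsilon{28}+0.175\,\varepsilon^2\le-0.024\,\varepsilon\le-0.046\,b,$$
since $\varepsilon\ge\frac{29}{15}b$. From now on, assume $\theta<\frac{14}{15}$.

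**Case 2: $x_1\le\frac25$, or both $x_1\le\frac12$ and $\theta\ge\frac1{16}$.** Apply (12) and Lemma 7. If $x_1\le\frac14$, then $1-F\ge0.73\,b/14$. Otherwise $1-F\ge h(x_1)\ge0.046\,b$. Both bounds exceed $b/22$.

**Case 3: $x_1>\frac12$ and $\theta\ge\frac25$.** Here $S(x)\le\frac{1+\log2}2$, so
$$\log F\le R(\theta):=\tfrac{1+\log2}2\,\varepsilon-\log G.$$
The function $R$ is convex. At $\theta=\frac25$ we have $G=1.6904\ldots$, and at $\theta=\frac12$ we have $G=\pi/2$. Thus $R(\frac25)<-0.016$, $R(\frac12)<-0.028$ and $R(1)=0$. It follows that $R\le-0.016$ on $[\frac25,\frac12]$ and $R\le-0.056\,\varepsilon$ on $[\frac12,1]$. In both ranges, $R\le-0.046\,b$.

**Case 4: $x_1>\frac12$ and $\frac1{16}\le\theta\le\frac25$.** Put $u=x_1F$ and $v=(1-x_1)F$. By (2), $v\le u\le1/G$. By (12) and Lemma 7(i), $uv\le\rho/4$; this is trivial if $x_1=1$. Expanding $(1-Gu)(1-Gv)\ge0$ gives
$$F=u+v\le\frac1G+\frac{G\rho}4=\frac1G+2^{-1-\theta}.$$
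The right side is convex in $\theta$. It is below $0.983$ at $\frac1{16}$ and below $0.971$ at $\frac25$. Hence $F<\frac{65}{66}$.

**Case 5: $x_1>\frac25$ and $\theta<\frac1{16}$.** If $x_1\ge0.511$, then (2) gives $F\le1.0065/1.022<\frac{65}{66}$. Assume therefore that $x_1<0.511$. Put
$$y=\sum_{i\ge3}x_i,\qquad \psi(t)=\prod_{i\ge3}\phi(x_it).$$
By (9), for any $t_0>0$,
$$x_3\le 2/t_0\quad\Longrightarrow\quad|\psi(t)|\le e^{-y\min\{t,t_0\}}. \tag{13}$$

*Case 5a: $x_3>\frac16$.* Then $\tilde x_2,\tilde x_3\in[\frac16,\frac5{12}]$ and $C\le1.0003$. By (12), Lemma 7 and $b\ge0.329$,
$$F\le1.0003\,(1-0.047\,b)\le1-b/22.$$

*Case 5b: $x_3\le\frac16$ and $y\ge\frac1{20}$.* Let $\eta=1/(10y)\in(0,2]$. The Cauchy–Schwarz inequality gives
$$F^2\le\int_0^\infty\phi(x_1t)^2|\psi|^\eta\,dt\ \int_0^\infty\phi(x_2t)^2|\psi|^{2-\eta}\,dt.$$
By (13) with $t_0=12$, we have $|\psi|^\eta\le\max\{e^{-t/10},\frac13\}$. Lemma 8, with $c=\frac23$ and $\delta=\frac1{10}$, bounds the first integral by $(1.0065-0.1x_1^{-1/2})/(2x_1)$.

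For the second integral, put $M=2x_2+(2-\eta)y=1.9-2x_1$. Its integrand is the geometric mean of the functions $|\phi(x_it)|^{M/x_i}$, $i\ge2$, with weight $2x_2/M$ for $i=2$ and weights $(2-\eta)x_i/M$ for $i\ge3$. Since $x_i/M\le\frac12$, each of these functions has integral $\Psi(x_i/M)/M\le1/M$. Hölder's inequality now yields
$$F^2\le\frac{1.0065-0.1x_1^{-1/2}}{2x_1(1.9-2x_1)}<0.968<\Big(\frac{65}{66}\Big)^2.$$
For the middle inequality, note that $1.0065-0.1u^{-1/2}-1.936\,u(1.9-2u)$ is convex on $[0.4,0.511]$ and negative at both endpoints.

*Case 5c: $y<\frac1{20}$.* Now $x_1,x_2\in[0.4,0.511]$. For $i=1,2$, the function
$$Q_i(\delta)=2x_i\int_0^\infty\phi(x_it)^2e^{-\delta\min\{t,40\}}\,dt$$
is convex, and $Q_i(0)=\rho$. Lemma 8 with $c=\frac67$ gives $Q_i(\frac1{20})\le0.895\le0.935\rho$. Hence $Q_i(y)\le\rho(1-1.3y)$.

Write $x_{1,2}=\frac12(1-y)(1\pm d)$. By (13) and the Cauchy–Schwarz inequality,
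$$\frac F\rho\le\frac{1-1.3y}{(1-y)\sqrt{1-d^2}}. \tag{14}$$
On the other hand, (2), $q\ge16$ and the power mean inequality give
$$\frac F\rho\le\frac1{1-y}\Big(\frac{(1+d)^{16}+(1-d)^{16}}2\Big)^{-1/16}\le\frac{(1+120d^2)^{-1/16}}{1-y}.$$

Suppose $F\ge\rho$. Then $1+120d^2\le(1-y)^{-16}\le1+26y$, where the last step uses convexity on $[0,\frac1{20}]$. Thus $d^2\le y/4$, and the denominator in (14) is at least $1-1.25y$. This forces $y=0$ and then $d=0$, which was excluded. Therefore $F<\rho$. ∎

## 7. Proof of Theorem 1

**Part (a) for $n\ge24$.** Let $x$ be a maximizer. Then $F(x)\ge\rho$, and Lemma 6 gives $F(x)\ge D_n>1-b/22$. By Proposition 9, either $x=(\frac12,\frac12,0,\dots,0)$ or $\sigma(x)<\frac1{14}$. In the second case, Proposition 5 gives $x=(\frac1n,\dots,\frac1n)$.

**Part (d).** Proposition 5 gives $D_{n-1}<D_n$ for $n\ge24$. By (9) and dominated convergence,
$$D_n=\int_0^\infty\phi(t/n)^n\,dt\longrightarrow\int_0^\infty e^{-t}dt=1.$$
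Hence $\max F=\max\{\rho,D_n\}<1$ for $n\ge24$, and the constant $1$ is optimal. Smaller dimensions follow by appending zero coordinates, which does not change (1).

**Part (c).** Put $n_*=b/(1-\rho)$, $L=\log2$ and $u=-\log\rho=\theta L-\log(2/G)$. We use
$$\frac1u+\frac12\le\frac1{1-e^{-u}}\le\frac1u+1,\qquad \frac1{3\theta L}=\frac p{6\log2}.$$
If $\theta\ge\frac1{16}$, Lemma 2 gives $n_*<10$. If $\theta\le\frac1{16}$, it gives
$$3n_*\le\frac1{\theta(L-\pi^2\theta/6)}+1\le\frac1{\theta L}+5.1.$$
By Lemma 6, $D_n>\rho$ whenever $n\ge\max\{12,n_*+2\}$. Thus
$$A_{n,p}(a^{(n)})>A_{n,p}(a^{(2)})\qquad\text{for }n\ge\max\Big\{12,\frac p{6\log2}+4\Big\}.$$
Together with part (a) for $n\ge24$, this proves (c).

**Part (b), and the rest of (a).** Let $\theta\le\frac1{50}$. Lemma 2(ii) gives $u\le\theta L-1.59\,\theta^2$ and $3b\ge1-3.3\,\theta^2$. Therefore
$$3n_*\ge(1-3.3\,\theta^2)\Big(\frac1{\theta L}+3.8\Big)\ge\frac1{\theta L}+3.6,$$
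that is, $n_*\ge\frac p{6\log2}+1.2$.

For $n\ge24$, (12) and Lemma 7 give
$$D_n\le1-bn\,k_{0.188}(n)<1-\frac b{n+1.2},$$
because
$$\frac n{(n+\frac12)^2}-\frac1{n+1.2}>\frac1{10n^2}>nm^{n-2}.$$
Hence $D_n<\rho$ for $24\le n\le p/(6\log2)$, and $a^{(2)}$ is the only maximizer in these dimensions. This range contains $n=24$, since $100/(6\log2)>24$. Appending zeros covers $n<24$.

**Part (e).** The case $n=2$ follows from $A_{2,p}(a)=\|a\|_p^{-2}$. By (c), it remains to treat each of the finitely many dimensions $3\le n\le23$.

For $x$ in the open simplex, the substitution $w_i=\sqrt{x_i}\,z_i$ gives
$$A_{n,p}(a)=\frac{\displaystyle\int_{\mathbb C^{n-1}}\exp\Big(-\sum_{i=1}^n(|w_i|^2/x_i)^q\Big)\,dw_1\cdots dw_{n-1}}{(\pi\Gamma(1+1/q))^{n-1}\prod_ix_i},\qquad w_n=-\sum_{i<n}w_i.$$
This expression is smooth in $(q,x)$ and equals $1$ at $q=1$.

Under the probability density proportional to $e^{-|z|^2}$ on $a^\perp$, the variable $|z_i|^2$ has the law of $c_iW$, where $c_i=1-x_i$ and $W$ is standard exponential. Since $\sum c_i=n-1$,
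$$\partial_q\log A_{n,p}\big|_{q=1}=-\sum_i\mathbb E[c_iW\log(c_iW)]+(n-1)\mathbb E[W\log W]=S(x).$$
Thus $\Lambda_\varepsilon=\varepsilon^{-1}\log A_{n,p}$ converges to $S$ in $C^2$ on compact subsets of the open simplex as $\varepsilon\to0$.

The function $S$ is symmetric and has negative definite Hessian. Fix a small ball $\mathcal U$ about the centre $x^0$ of the simplex. For small $\varepsilon$, the function $\Lambda_\varepsilon$ is symmetric and strictly concave on $\mathcal U$, so $x^0$ is its only maximizer there. Outside $\mathcal U$, inequality (3) gives $\Lambda_\varepsilon\le S\le S(x^0)-\kappa$ for a fixed $\kappa>0$. Since $\Lambda_\varepsilon(x^0)\to S(x^0)$, the centre is the only global maximizer for all sufficiently small $\varepsilon$. ∎
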